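\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
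\newcommand{\sT}{\mathsf{T}}
\newcommand{\jac}{\mathsf{j}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\title{The Greatest Common Factor of Zeta Functions\\ of Monomial Deformations of Delsarte Hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kloosterman showed that the zeta functions of two monomial deformations of Delsarte hypersurfaces share a factor if the families have a common Fermat cover and the fibres are smooth. We extend this to singular fibres and to weighted projective spaces. We then drop the common cover and, outside finitely many characteristics and over fields containing certain radicals, determine the greatest common factor for almost all parameters, up to boundedly many constant roots. In odd dimension, with positive dual weights, the answer is exact. The greatest common factor can be much larger than the known one, and it can be nontrivial when there is no common cover.
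\end{abstract}

\section{Introduction}

Throughout, $n\geq 2$ is an integer and $\F_q$ is a finite field of characteristic $p$. Two pencils of hypersurfaces over $\F_q$ can have zeta functions that share a factor for every value of the parameter. Doran, Kelly, Salerno, Sperber, Voight and Whitcher \cite{DKSSVW} found such a factor for invertible Calabi--Yau pencils with equal dual weights (see also \cite{Miy}), and Kloosterman \cite{Klo} found a larger factor for a larger class of pencils. We ask for the largest one.

The zeta function of a single such pencil has been related to hypergeometric functions by many authors, among them Kloosterman \cite{Klo07}, Katz \cite{KatzDwork}, Miyatani \cite{Miy} and Abdelraouf \cite{Abd}. For quartic surfaces there are complete factorisations \cite{DKSSVW2,Davis}. These results exhibit factors. To our knowledge, no general upper bound for the common factor of two pencils has been given.

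We first recall the setting of \cite{Klo}. Let $A=(a_{i,j})_{0\le i,j\le n}$ be an invertible matrix of nonnegative integers with a zero in each column. Choose $d>0$ such that $dA^{-1}$ is integral. We assume that $p\nmid d$ and that $\bw:=dA^{-1}(1,\dots,1)^{\rm T}$ has positive entries. Let $\ba$ be a vector of nonnegative integers such that
\[ \ba A^{-1}=\bc/c,\qquad \bc=(c_0,\dots,c_n),\qquad c=c_0+\dots+c_n, \]
where the $c_i$ are nonnegative integers with greatest common divisor $1$. We exclude the trivial case $c=1$, in which $\ba$ is a row of $A$. We call $(A,\ba)$ \emph{Delsarte deformation data} and the $c_i$ its \emph{dual weights}. With $\bb:=d\bc/c$, define $X_\lambda\subset\PP(\bw)$ and $Y_\lambda\subset\PP^n$ by the vanishing of
\[ F_\lambda=\sum_{i=0}^n\prod_{j=0}^n x_j^{a_{i,j}}+\lambda x^{\ba}\qquad\text{and}\qquad f_\lambda=\sum_{i=0}^n y_i^d+\lambda y^{\bb}. \]
Put
\[ K:=\Big\{\bk\in(\Q/\Z)^{n+1}\colon \bk A=0,\ \sum k_i=0\Big\}. \]
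We view $\bk\in K$ as the character $\prod\zeta_i^{dk_i}$ of $\mu_d^{n+1}/\mu_d$. Let $G$ be the annihilator of $K$ and let $G_{\max}\supset G$ be the annihilator of $\bc/c$. These groups act on $Y_\lambda$, and $X_\lambda$ agrees with $Y_\lambda/G$ away from the coordinate hyperplanes. This construction is due to Shioda \cite{Shi}.

We use $\ell$-adic cohomology over $\overline{\F}_q$ and identify $\overline{\Q}_\ell$ with $\mathbf C$. The subscript ``prim'' denotes the quotient by the cohomology of the ambient space. The characteristic polynomial of a space with Frobenius action is $\det(1-T\Frob)$, and by its \emph{roots} we mean the eigenvalues. For $H\subset G_{\max}$ let $P_\lambda^H$ be the characteristic polynomial of $H^{n-1}(Y_\lambda)^H_{\prim}$, and let $P_\lambda:=P_\lambda^G$. Finally, put
\[ Z^*(X):=\Big(Z(X,T)\prod_{i=0}^{n-1}(1-q^iT)\Big)^{(-1)^n}. \]
Objects attached to a second pair $(A',\ba')$, with the same $n$, carry a prime. If $\bc=\bc'$ then we may take $d=d'$, and $Y_\lambda$ is a \emph{common cover} of the two families.

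\begin{Theorem}[{\cite[Theorem 1.2 and Corollary 2.21]{Klo}}]\label{thmKlo}
Suppose that $\bc=\bc'$ and that $Y_\lambda$ is smooth. Then $P_\lambda^{G.G'}$ divides the characteristic polynomials of $H^{n-1}(X_\lambda)$ and $H^{n-1}(X'_\lambda)$. If $X_\lambda$ and $X'_\lambda$ are smooth hypersurfaces in $\PP^n$, then it divides $Z^*(X_\lambda)$ and $Z^*(X'_\lambda)$.
\end{Theorem}

Kloosterman works with rigid cohomology, which makes no difference for the statement on zeta functions. He treats singular $Y_\lambda$ under an injectivity hypothesis, and quasismooth $X_\lambda$ conditionally on a duality statement \cite[Theorem 2.18 and Remark 2.22]{Klo}. Our first result covers every fibre.

\begin{Theorem}\label{thmAll}
Suppose that $\bc=\bc'$ and let $\lambda\in\F_q$ be arbitrary.
\begin{enumerate}
\item The space $H^{n-1}(Y_\lambda)^{G.G'}_{\prim}$ is a quotient of $H^{n-1}(X_\lambda)_{\prim}$, and $P_\lambda^{G.G'}\in\Z[T]$.
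\item If $X_\lambda$ is quasismooth outside a finite set, then $P_\lambda^{G.G'}$ divides the numerator of $Z^*(X_\lambda)$. This hypothesis holds for all $\lambda$ if $X_0$ is quasismooth and $F_0$ has no monomial $x_ix_j$ with $i\neq j$.
\end{enumerate}
The same statements hold for $X'_\lambda$.
\end{Theorem}

The divisibility in part 2 can fail if the singular locus is a curve (Example \ref{exCancel}).

For the main result we no longer assume that $\bc=\bc'$. Let $D$ be the product of $d$, $d'$ and all nonzero $c_i$ and $c_i'$, and assume that $p\nmid D$. We call $\F_q$ \emph{split} if $q\equiv1\bmod D$ and every positive or negative divisor of $D$ is a $D$-th power in $\F_q$. Every $\F_q$ has a split extension of bounded degree. Put $\Delta:=(-c)^c/\prod c_i^{c_i}$, with $0^0=1$. Let $B\subset\mathbf G_m$ be given by $\lambda^c\ne\Delta$ and $\lambda^{c'}\neq\Delta'$. Over $B$ both $Y_\lambda$ and $Y'_\lambda$ are smooth. Let $s$ be the number of $\lambda\in\overline{\F}_q$ that satisfy both $\lambda^c=\Delta$ and $\lambda^{c'}=\Delta'$.

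With $\bk\in K$ we associate the complex polynomial
\[ \Phi_\bk(z):=\prod_{c_i>0}\big(z^{c_i}-e^{2\pi\mathrm{i}k_i}\big), \]
and we write $\Phi_\bk(z)=\Psi_\bk(z^l)$ with $l$ maximal. Let $N(\Psi)$ be the number of $\bk\in K$ without zero entry such that $\Psi_\bk=\Psi$. Define
\begin{equation}\label{eqRho}
\rho:=s\sum_\Psi\min\left(\frac{N(\Psi)}{c},\frac{N'(\Psi)}{c'}\right).
\end{equation}

\begin{Theorem}\label{thmMain}
Let $(A,\ba)$ and $(A',\ba')$ have positive dual weights and suppose that $p\nmid D$. There are $C,C'\in\Q(T)$ such that $Z^*(X_\lambda)=P_\lambda C$ and $Z^*(X'_\lambda)=P'_\lambda C'$ for all $\lambda\in B(\F_q)$. Moreover, there are a set $\Omega$ of $O(1)$ numbers and a set of \emph{general} parameters in $B(\F_q)$, omitting only $O(q^{1-\delta})$ elements of $\F_q$, with the following properties.
\begin{enumerate}
\item If $\lambda$ is general, then at most $\rho$ roots of $\gcd(P_\lambda,P'_\lambda)$, counted with multiplicity, lie outside $\Omega$.
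\item If $\F_q$ is split, then for every $\lambda\in B(\F_q)$ the polynomials $P_\lambda$ and $P'_\lambda$ have a common factor $R_\lambda\in\Z[T]$ of degree $\rho$. For general $\lambda$ all roots of $\gcd(P_\lambda,P'_\lambda)/R_\lambda$ lie in $\Omega$.
\item If $\F_q$ is split, $n$ is even and $\lambda$ is general, then the greatest common divisor of the numerators of $Z^*(X_\lambda)$ and $Z^*(X'_\lambda)$ is exactly $R_\lambda$ times that of the numerators of $C$ and $C'$.
\end{enumerate}
The number $\delta>0$ and the implied constants do not depend on $p$ or $q$.
\end{Theorem}

Here $X_\lambda$ and $X'_\lambda$ may have arbitrary singularities. For odd $n$ the set $\Omega$ cannot be avoided (Example \ref{exQuartic}). Dual weights equal to zero are allowed in the more technical Theorem \ref{thmGeneral}. Over fields that are not split we obtain the upper bound and a description in terms of sheaves, but no closed formula. Primes that divide a nonzero dual weight are covered by Theorem \ref{thmAll} only.

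If $\bc=\bc'$ then $\rho=\sum\min(N(\Psi),N'(\Psi))$. The factor of Theorem \ref{thmKlo} matches a character in $K$ with the same character in $K'$, whereas $\rho$ matches any two characters with the same polynomial. For the five quartic pencils of \cite{DKSSVW} the two counts agree. For two pencils of Calabi--Yau fivefolds in Example \ref{exSeptic}, the factor of \cite{DKSSVW} has degree $6$, that of \cite{Klo} has degree at most $186$, and the greatest common factor has degree $714$. Example \ref{exNoCover} shows that a common cover is not necessary for a common factor that varies with $\lambda$. It is necessary for the factor of \cite{DKSSVW}, which is $P_\lambda^{G_{\max}}$ by \cite[Proposition 2.24]{Klo}:

\begin{Corollary}\label{corConverse}
In the situation of Theorem \ref{thmMain}, suppose that the polynomial $P^{G_{\max}}_\lambda$ of the first family divides the numerator of $Z^*(X'_\lambda)$ for one general $\lambda$. Then $\bc'$ is a permutation of $\bc$.
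\end{Corollary}

Section \ref{secDel} contains the proof of Theorem \ref{thmAll}. In Section \ref{secHyp} we split the cohomology into irreducible hypergeometric sheaves and construct $R_\lambda$. Nonisomorphic irreducible sheaves can still share eigenvalues at many points, so the upper bound requires a study of their joint monodromy. This is done in Section \ref{secGcd}. The examples are in Section \ref{secEx}, and the general parameters are counted in Appendix \ref{appCount}.

\section{Delsarte hypersurfaces}\label{secDel}

In this section $\lambda\in\F_q$ is arbitrary. Put $U_\lambda:=\PP(\bw)\setminus X_\lambda$ and $V_\lambda:=\PP^n\setminus Y_\lambda$. Let $U_\lambda^*$ and $V_\lambda^*$ be the open subsets on which no coordinate vanishes. Let $L\subset\Q^{n+1}$ be the preimage of $K$. The rule
\begin{equation}\label{eqMon}
y^{d\bk}\longmapsto x^{\bk A},\qquad \bk\in L,
\end{equation}
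takes $f_\lambda$ to $F_\lambda$. On the $\bk$ with $\sum k_i=0$ it identifies the character groups of the open tori of $\PP^n/G$ and $\PP(\bw)$. Hence $V_\lambda^*/G\cong U^*_\lambda$.

A singular point of $Y_\lambda$ satisfies $y_i^d=-\lambda(c_i/c)y^\bb$ for all $i$. So the singular locus misses the ample divisor $y^\bb=0$, and is finite. If $p\nmid D$, then raising these equations to the powers $c_i$ and multiplying them gives $\lambda^c=\Delta$.

\begin{Lemma}\label{lemWeights}
The variety $U_\lambda$ satisfies Poincar\'e duality, and $H^n_c(U_\lambda)\cong H^{n-1}(X_\lambda)_{\prim}$. If $X_\lambda$ is quasismooth outside a finite set, then the characteristic polynomial of this space lies in $\Z[T]$ and divides the numerator of $Z^*(X_\lambda)$. Moreover, $P^H_\lambda\in\Z[T]$ for every $H\subset G_{\max}$.
\end{Lemma}

\begin{proof}
The affine variety $F_\lambda=1$ is smooth by Euler's relation, and $U_\lambda$ is its quotient by $\mu_d$. This gives duality and $H^i_c(U_\lambda)=0$ for $i<n$. Restriction from $\PP(\bw)$ to $X_\lambda$ is injective in degrees $i<2n$, so $H^i_c(U_\lambda)\cong H^{i-1}(X_\lambda)_{\prim}$ in that range. Thus $Z^*(X_\lambda)$ is the alternating product of the characteristic polynomials of $H^i(X_\lambda)_{\prim}$ for $i\geq n-1$, and the first of these is in the numerator.

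The quasismooth locus is a rational homology manifold. If its complement is finite, then the cone of the map from $\overline\Q_\ell[n-1]$ to the intersection complex has finite support and lies in negative degrees. So for $i\ge n$ the group $H^i(X_\lambda)$ equals intersection cohomology, which is pure of weight $i$ \cite[Section 5.3]{BBD}. The weights of $H^{n-1}(X_\lambda)$ are at most $n-1$. Hence our polynomial is precisely the part of $Z^*(X_\lambda)$ of weight at most $n-1$. It is therefore not cancelled, and its roots form a Galois stable multiset of algebraic integers. For the last claim, apply this argument to $Y_\lambda$, take $H$-invariants and use the zeta function of $Y_\lambda/H$.
\end{proof}

The next statement is the $\ell$-adic form of the hypothesis in \cite[Theorem 2.18]{Klo}.

\begin{Proposition}\label{prpInj}
The map $H^n(V_\lambda)\to H^n(V_\lambda^*)$ is injective for every $\lambda$.
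\end{Proposition}

\begin{proof}
By duality we must show that $H^n_c(V_\lambda)\to H^n_c(V_\lambda\setminus V_\lambda^*)$ is zero. Let $\mu^{(i)}$ be the group $\mu_d$ acting on $y_i$. If $c_i=0$ or $\lambda=0$, then it acts on $\{f_\lambda=1\}$ with quotient $\mathbf A^n$. In these cases
\begin{equation}\label{eqNoInv}
H^n_c(V_\lambda)^{\mu^{(i)}}=0.
\end{equation}

The variety $W:=V_\lambda\cap\{y^\bb=0\}$ does not depend on $\lambda$. It has a stratification such that on each stratum some $\mu^{(i)}$ acts trivially. So every character of $\mu_d^{n+1}$ in $H^n_c(W)$ is trivial on some $\mu^{(i)}$. By \eqref{eqNoInv} the restriction map $H^n_c(V_\lambda)\to H^n_c(W)$ is zero for $\lambda=0$. These restriction maps are the stalks of a morphism from a constructible sheaf on $\mathbf A^1$, lisse near $0$, to a constant sheaf. Its image is a subsheaf of a constant sheaf and vanishes near $0$. Hence it is zero.

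It follows that the image of $H^n_c(V_\lambda)$ in $H^n_c(V_\lambda\setminus V_\lambda^*)$ comes from $H^n_c(V_\lambda\setminus(V_\lambda^*\cup W))$. Every character of $\prod_{c_i=0}\mu^{(i)}$ in the latter space is trivial on some factor. By \eqref{eqNoInv} the image is zero.
\end{proof}

\begin{Lemma}\label{lemFinite}
If $X_0$ is quasismooth and $F_0$ has no monomial $x_ix_j$ with $i\neq j$, then every $X_\lambda$ is quasismooth outside a finite set.
\end{Lemma}

\begin{proof}
It suffices to exclude a singular point $x\ne0$ of the affine cone with $x^\ba=0$. Let $M_0,\dots,M_n$ be the monomials of $F_0$. Since $A$ is invertible modulo $p$, the equations $x_j\partial_jF_\lambda=0$ give $M_i(x)=0$ for all $i$. As $X_0$ is quasismooth, the differential of $F_0$, and hence that of $x^\ba$, is nonzero at $x$. So exactly one variable $x_j$ of $x^\ba$ vanishes at $x$, and $a_j=1$. If $c_i>0$ then $M_i$ involves only variables of $x^\ba$, so $a_{i,j}\geq1$. From $a_j=\sum_i c_ia_{i,j}/c$ we see that $x_j$ has exponent one in at least two of the $M_i$.

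No $M_i$ is linear, because the corresponding partial derivative of $F_\lambda$ would be $1$. Quasismoothness at the $i$-th coordinate point therefore yields a monomial $x_i^{e_i}$ or $x_i^{e_i}x_h$ of $F_0$ with $e_i\ge2$. These $n+1$ monomials are distinct, so there are no others. Thus $F_0$ contains two monomials $x_i^{e_i}x_j$ and $x_h^{e_h}x_j$. On the $(x_i,x_h)$-plane $F_0$ vanishes and its differential is $(x_i^{e_i}+x_h^{e_h})\,dx_j$. This contradicts the quasismoothness of $X_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAll}]
We use, as in \cite[Proposition 2.15]{Klo}, that $A$ has nonnegative entries. The coordinate ring of $V_\lambda/G$ is spanned by the functions $y^{d\bk}/f_\lambda^{\sum k_i}$ with $\bk\in L$ nonnegative. Under \eqref{eqMon} these become regular functions on $U_\lambda$. So $U^*_\lambda\cong V_\lambda^*/G$ extends to a morphism $U_\lambda\to V_\lambda/G$, and $H^n(V_\lambda)^G\to H^n(V^*_\lambda)^G$ factors through $H^n(U_\lambda)$. By Proposition \ref{prpInj} the space $H^n(V_\lambda)^{G.G'}$ injects into $H^n(U_\lambda)$. Now dualise and apply Lemmas \ref{lemWeights} and \ref{lemFinite}.
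\end{proof}

\begin{Example}\label{exCancel}
Take $F_0=x_0^4+x_1^4+x_0x_1(x_2^2+x_3^2)$, $\ba=(1,1,1,1)$, $(A',\ba')=(A,\ba)$ and $q\equiv1\bmod8$. The surface $X_0$ is singular along the line $x_0=x_1=0$, and $Y_0$ is smooth. The elements of $K$ without zero entry are $(j/4,-j/4,1/2,1/2)$ for $j=1,2,3$. So $P_0$ has three roots of absolute value $q$.

Off the line we can take $x_1=1$, $x_0\neq0$ and $x_2^2+x_3^2=-(x_0^4+1)/x_0$. Hence $\#X_0(\F_q)=(q+1)+(q-1)^2+4q$, and $Z^*(X_0)=(1-T)(1-qT)^2$. This is not divisible by $P_0$.
\end{Example}

\section{Hypergeometric factors}\label{secHyp}

From now on $p\nmid D$, and lisse sheaves are replaced by their semisimplifications. Let $I_+:=\{i\colon c_i>0\}$. For $S\subset\{0,\dots,n\}$ let $Y_{S,\lambda}$ be the subvariety of $Y_\lambda$ on which $y_i=0$ for $i\notin S$. It is smooth if $\lambda^c\neq\Delta$. Let $\cM_S$ be the lisse sheaf with stalks $H^{|S|-2}(Y_{S,\lambda})^G_{\prim}$, where we put $\cM_\emptyset:=\overline\Q_\ell(1)$, and let $\cM:=\cM_{\{0,\dots,n\}}$. The sheaf $\cM_S$ is pure, and it is geometrically constant unless $S\supset I_+$. By the usual description of the cohomology of the Fermat fibre $\lambda=0$, its rank is the number of $\bk\in K$ with support $S$.

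For a set $J\subset\{0,\dots,n\}$ of variables, let $I(J)$ be the set of $i$ such that the $i$-th row of $A$ is supported on $J$. Since $A$ is invertible, $|I(J)|\le|J|$. Define integers $m_{S,j}$ by
\[ \sum_j m_{S,j}t^j=\sum_{J\colon I(J)\supset S}(-1)^{n+1-|J|}(1-t)^{|J|-|I(J)|}. \]

\begin{Lemma}\label{lemZeta}
For $\lambda\in B(\F_q)$ we have
\[ Z^*(X_\lambda)=\prod_{S,j}\det\big(1-T\Frob_\lambda\mid\cM_S(-j)\big)^{m_{S,j}}. \]
If all dual weights are positive, then $Z^*(X_\lambda)/P_\lambda$ does not depend on $\lambda$.
\end{Lemma}

\begin{proof}
With a subvariety $Z$ of a torus $\mathbf T$ associate the number $q\#Z(\F_q)-\#\mathbf T(\F_q)$. For $I\neq\emptyset$ let $\tau_I$ be this number for the part of $Y_\lambda/G$ in the torus orbit of $\PP^n/G$ with support $I$. Put $\tau_\emptyset=1$. The trace formula gives
\begin{equation}\label{eqTau}
\sum_{I\subset S}\tau_I=(-1)^{|S|}q\tr(\Frob_\lambda\mid\cM_S).
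\end{equation}
On the orbit of $\PP(\bw)$ with support $J$, the monomials of $F_0$ that survive are those indexed by $I(J)$, and $x^\ba$ survives if and only if $I(J)\supset I_+$. If $I(J)\neq\emptyset$, then \eqref{eqMon} identifies the characters of the orbit $I(J)$ of $\PP^n/G$ with a saturated sublattice of the characters of the orbit $J$. So the number associated with the part of $X_\lambda$ in this orbit is $(q-1)^{|J|-|I(J)|}\tau_{I(J)}$. This also holds if $I(J)=\emptyset$. Summing, with the term $J=\emptyset$ included, we get
\[ q\big(\#X_\lambda(\F_q)-\#\PP^{n-1}(\F_q)\big)=\sum_J(q-1)^{|J|-|I(J)|}\tau_{I(J)}. \]
Apply M\"obius inversion to \eqref{eqTau} and substitute, over all extensions of $\F_q$. This proves the formula. The set $S=\{0,\dots,n\}$ contributes exactly $P_\lambda$, which gives the last claim.
\end{proof}

For the rest of this section $\F_q$ is split. Fix an embedding $\overline\F_q^*\subset\mathbf C^*$ and a nontrivial additive character $\psi$. For $x\in\frac1{q-1}\Z/\Z$ put $\chi_x(u)=u^{(q-1)x}$ and $g(x)=-\sum_{u\neq0}\chi_x(u)\psi(u)$. Then $g(0)=1$, and $g(x)g(-x)=\chi_x(-1)q$ for $x\neq0$. The Hasse--Davenport relations say that passing to an extension of degree $f$ replaces $g(x)$ by $g(x)^f$, and that
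\begin{equation}\label{eqHD}
g(mx)=\chi_{mx}(m)\prod_{j=0}^{m-1}\frac{g(x+j/m)}{g(j/m)}\qquad\text{for }m\mid q-1.
\end{equation}
For $\bk\in K$ put $\jac(\bk):=q^{-1}\prod_i g(k_i)$.

Let $\Phi$ be a monic polynomial of degree $m\mid D$, all of whose zeros lie in $\mu_D\setminus\{1\}$. Write, in lowest terms,
\[ \frac{\Phi(z)}{z^m-1}=\prod_{j=1}^r\frac{z-e^{2\pi\mathrm i\alpha_j}}{z-e^{2\pi\mathrm i\beta_j}}, \]
and define, with the normalisation of \cite{BCM},
\[ h_\Phi(t):=\frac1{1-q}\sum_x\prod_{j=1}^r\frac{g(x+\alpha_j)g(-x-\beta_j)}{g(\alpha_j)g(-\beta_j)}\,\chi_x\big((-1)^rt\big). \]
We need the following results of Katz \cite[Sections 8.4 and 8.5]{ESDE}, whose coordinate is $1/t$. The function $h_\Phi$ is the trace function of a pure, tame, geometrically irreducible lisse sheaf $\cH_\Phi$ of rank $r$ on $\mathbf G_m\setminus\{1\}$. Its monodromy at $1$ is a pseudoreflection, that is, its fixed space is a hyperplane. For a suitable generator of tame inertia, the monodromies at $0$ and $\infty$ have eigenvalues $e^{-2\pi\mathrm i\beta_j}$ and $e^{2\pi\mathrm i\alpha_j}$ respectively, with one Jordan block for each distinct eigenvalue. These eigenvalues determine the sheaf geometrically. Taking determinants, we see that the pseudoreflection is unipotent if and only if $\Phi(0)=-1$.

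\begin{Definition}
Let $\Psi$ be a polynomial of degree $m$ as above which is not a polynomial in $z^l$ for any $l>1$. For $\epsilon\in\F_q^*$, let $\cE(\Psi,\epsilon)$ be the pullback of $\cH_\Psi$ under $\lambda\mapsto\lambda^m/\epsilon$.
\end{Definition}

The $\beta_j$ are distinct and killed by $m$. So $\cE(\Psi,\epsilon)$ is unramified at $0$. Its singular points in $\mathbf A^1$ are the solutions of $\lambda^m=\epsilon$, and at each of them the monodromy is a pseudoreflection.

\begin{Lemma}\label{lemIso}
The sheaf $\cE(\Psi,\epsilon)$ is geometrically irreducible. It is geometrically isomorphic to $\cE(\Psi',\epsilon')$ if and only if $\epsilon'=\epsilon$ and $\Psi'(z)=\Psi(\zeta z)$ for some $\zeta\in\mu_m$. The number of such pairs $(\Psi',\epsilon')$ equals its rank.
\end{Lemma}

\begin{proof}
The singular points determine $m$ and $\epsilon$. If these agree, then the space of geometric homomorphisms is $\bigoplus\Hom(\cH_\Psi\otimes\mathcal L,\cH_{\Psi'})$, where $\mathcal L$ runs over the Kummer sheaves of order dividing $m$. Comparing local monodromies, its dimension is the number of $\zeta\in\mu_m$ with $\Psi'(z)=\Psi(\zeta z)$. For $\Psi'=\Psi$ this number is $1$, and the pullback is semisimple, hence irreducible. Finally, the rank is the number of $\zeta\in\mu_m$ with $\Psi(\zeta)\ne0$.
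\end{proof}

The next proposition is a variant of results in \cite{KatzDwork,Miy,Abd}, and the calculation with Gauss sums is the one used in \cite{BCM,Miy,Abd}. We include it because we need the irreducible summands with their exact twists, also when some dual weights vanish.

\begin{Proposition}\label{prpDec}
For $S\supset I_+$ we have
\[ \cM_S\cong\bigoplus_\bk\ \bigoplus_{\epsilon^{c/\deg\Psi_\bk}=\Delta}\cE(\Psi_\bk,\epsilon)\otimes\jac(\bk)^{\deg}. \]
Here we take one arbitrary element $\bk$ with support $S$ from each coset of $\langle\bc/c\rangle$ in $K$ that contains such an element. The same holds for any subgroup of $K$ containing $\bc/c$, with $G$ replaced by its annihilator.
\end{Proposition}

\begin{proof}
Write $\equiv$ for equality of functions on $B(\F_q)$ up to a constant. Let $I\supset I_+$, and let $K_I\subset K$ consist of the elements supported on $I$. Then $\tau_I$ is the sum of $\psi(\sum_{i\in I}u_i+\lambda u^{\bc/c})$ over the rational points of the torus with character group $L\cap\Q^I$. Expand each factor by $\psi(u)=(1-q)^{-1}\sum_xg(x)\chi_{-x}(u)$. Orthogonality of characters gives
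\[ \tau_I=\frac{(-1)^{|I|}}{1-q}\sum_{\bk\in K_I/\langle\bc/c\rangle}\ \sum_xg(-cx)\prod_{i\in I}g(k_i+c_ix)\,\chi_{cx}(\lambda). \]
By \eqref{eqHD} the summand equals
\[ q\,\jac(\bk)\prod_\alpha\frac{g(x+\alpha)}{g(\alpha)}\prod_\beta\frac{g(-x-\beta)}{g(-\beta)}\,\chi_x\big((-1)^c\lambda^c/\Delta\big), \]
where $e^{2\pi\mathrm i\alpha}$ runs over the zeros of $\Phi_\bk$ and $\beta$ over $\frac1c\Z/\Z$. The terms with $cx=0$ do not depend on $\lambda$. In the other terms a pair $\alpha=\beta$ contributes $\chi_x(-1)$ if $\beta\neq0$, and $q\chi_x(-1)$ if $\beta=0$. Note that
\begin{equation}\label{eqShift}
\Phi_{\bk+\bc/c}(z)=\Phi_\bk\big(e^{-2\pi\mathrm i/c}z\big).
\end{equation}
If $\Phi_\bk=z^c-1$, then the coset contributes a constant, since $\sum_x\chi_x(\lambda^c/\Delta)=0$. Otherwise we can choose $\bk$ with $\Phi_\bk(1)\neq0$, which means that its support contains $I_+$. The contribution is then $\equiv(-1)^{|I|}q\,\jac(\bk)h_{\Phi_\bk}(\lambda^c/\Delta)$. In \eqref{eqTau} these contributions cancel unless the support of $\bk$ is $S$. Hence
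\[ \tr(\Frob_\lambda\mid\cM_S)\equiv\sum_\bk\jac(\bk)h_{\Phi_\bk}(\lambda^c/\Delta). \]
If $\Phi(z)=\Psi(z^l)$, then \eqref{eqHD} shows that the coefficient of $\chi_x(t)$ in $h_\Phi$ equals that of $\chi_{lx}(t)$ in $h_\Psi$. Thus $h_\Phi(t)=\sum_{u^l=t}h_\Psi(u)$. For $t=\lambda^c/\Delta$ the solutions are $u=\lambda^{c/l}/\epsilon$ with $\epsilon^l=\Delta$.

So over every extension of $\F_q$ the trace functions of the two sides differ by a constant. By Chebotarev's theorem their difference in the Grothendieck group involves only geometrically constant sheaves. The right-hand side has no such constituent, so it is a summand of $\cM_S$. By \eqref{eqShift} its rank is the number of elements of $K$ with support $S$, which is the rank of $\cM_S$.
\end{proof}

\begin{Proposition}\label{prpCommon}
Suppose that all $c_i$ and $c'_i$ are positive. Then the largest common summand $\cR$ of $\cM$ and $\cM'$ is also their largest common summand over $\overline\F_q$. It has rank $\rho$, and its characteristic polynomial $R_\lambda$ lies in $\Z[T]$ for $\lambda\in B(\F_q)$.
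\end{Proposition}

\begin{proof}
Fix $\sqrt q$, equal to $g(1/2)$ if $D$ is even. As $\F_q$ is split, $\prod_jg(j/m)=\sqrt q^{\,m-1}$ for $m\mid D$, and $\chi_x(m)=1$ if $Dx=0$. Let $\bk$ have no zero entry and let $m=\deg\Psi_\bk$. Applying \eqref{eqHD} to each $c_i$ and then to $c/m$, we find
\[ \jac(\bk)=\sqrt q^{\,n-1-m}\prod_\alpha g(\alpha), \]
where $e^{2\pi\mathrm i\alpha}$ runs over the zeros of $\Psi_\bk$. So $\jac(\bk)$ depends only on $\Psi_\bk$ and $n$. By Lemma \ref{lemIso} and \eqref{eqShift}, two geometrically isomorphic summands in Proposition \ref{prpDec} can be written with the same $\Psi$ and $\epsilon$. They are therefore isomorphic, which proves the first claim.

By \eqref{eqShift}, a coset that contains an element with $\Psi_\bk=\Psi$ contains exactly $c/m$ of them. So the geometric multiplicity of $\cE(\Psi,\epsilon)$ in $\cM$ is $mN(\Psi)/c$ if $m\mid c$ and $\epsilon^{c/m}=\Delta$, and is zero otherwise. If $m$ divides $c$ and $c'$, then $s/m$ values of $\epsilon$ satisfy this condition for both families. By Lemma \ref{lemIso} the rank of $\cR$ is the sum, over all pairs $(\Psi,\epsilon)$, of the smaller of the two multiplicities. This is \eqref{eqRho}.

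Neither $\jac(\bk)$ nor $h_\Psi$ depends on $\psi$. So an automorphism of $\mathbf C$ takes $\jac(\bk)h_{\Psi_\bk}$ to $\jac(u\bk)h_{\Psi_{u\bk}}$ for some unit $u$ modulo $D$. Multiplication by $u$ preserves $K$ and $K'$, so the traces on $\cR$ are rational. Since $R_\lambda$ divides $P_\lambda$, it lies in $\Z[T]$.
\end{proof}

\section{The greatest common factor}\label{secGcd}

In this section $\F_q$ need not be split, and dual weights may vanish. Consider the sheaves $\cM_S(-j)$ and $\cM'_S(-j)$ on $B$, for all $S$ and $0\le j\le n+1$. Eigenvalues of different weights are distinct, so we can treat one weight at a time. Let $\cN$ be the sum of the sheaves of one weight, twisted to have weight $0$. We identify it with the corresponding representation.

Let $\Gamma$ be its geometric monodromy group and $\fg$ the Lie algebra of $\Gamma$. By Deligne \cite[1.3.9 and 3.4.1]{Del}, $\cN$ is a semisimple $\Gamma$-module and $\fg$ is semisimple. By Proposition \ref{prpDec}, applied over a split extension, each irreducible $\Gamma$-submodule $E$ is trivial or of the form $\cE(\Psi,\epsilon)$. Since $\mathbf A^1$ has no nontrivial connected tame covers over $\overline\F_q$, the local monodromies at the finite singular points and their conjugates generate a dense subgroup of $\Gamma$.

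We call $E$ \emph{large} if $\fg$ acts nontrivially on it. In that case $\fg_E$ denotes the ideal complementary to the kernel of the action. We use a theorem of Kazhdan--Margulis, Gabber and Beukers--Heckman \cite[Theorems 1.4 and 1.5]{ESDE}: a semisimple Lie subalgebra of $\mathfrak{gl}(E)$ that acts irreducibly and is normalised by a pseudoreflection is $\mathfrak{sl}(E)$, $\mathfrak{sp}(E)$ or $\mathfrak{so}(E)$. The second part of the next lemma follows the Goursat--Kolchin--Ribet method \cite[Section 1.8]{ESDE}.

\begin{Lemma}\label{lemMon}
Let $E$ and $E'$ be large.
\begin{enumerate}
\item The ideal $\fg_E$ acts irreducibly, as $\mathfrak{sl}(E)$, $\mathfrak{sp}(E)$ or $\mathfrak{so}(E)$, and it is a minimal $\Gamma$-stable ideal. In the orthogonal case the pseudoreflections have order two.
\item If $\fg_E=\fg_{E'}$, then $E'$ is isomorphic to $E$ or $E^\vee$ as a $\Gamma$-module, or else $\fg_E\cong\mathfrak{sl}_2$ and the two dimensions are $2$ and $3$.
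\end{enumerate}
\end{Lemma}

\begin{proof}
The $\fg$-isotypic components of $E$ are permuted transitively by $\Gamma$ and have dimension at least two. A pseudoreflection fixes a nonzero vector in each, so there is only one. Thus $E=E_1\otimes E_2$, where $\fg$ is irreducible on $E_1$ and trivial on $E_2$, and $\Gamma$ acts by tensor products. Suppose that $\dim E_2>1$ and that $\gamma_1\otimes\gamma_2$ fixes a hyperplane. For each $v\ne0$ it fixes some $v\otimes v'\ne0$, so $\gamma_1$ is scalar, and likewise $\gamma_2$. Since $\Gamma$ contains a pseudoreflection, we get $\dim E_2=1$, and the quoted theorem applies.

In dimension at least three, a pseudoreflection that preserves a nondegenerate form up to a scalar preserves it, because its fixed hyperplane is not totally isotropic. It is then a transvection in the symplectic case and a reflection of order two in the orthogonal case. The only nonsimple case is $\mathfrak{so}_4$, whose factors are interchanged by a reflection. This proves part 1.

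Now let $\fg_E=\fg_{E'}$. A finite local monodromy is trivial on $E$ if and only if it is trivial on $\fg_E$. So $E$ and $E'$ have the same singular points $\lambda^m=\epsilon$. Apart from $\mathfrak{sl}_2\cong\mathfrak{so}_3$, we must exclude $\mathfrak{sp}_4\cong\mathfrak{so}_5$, $\mathfrak{sl}_4\cong\mathfrak{so}_6$ and triality. In the first case a local monodromy would act on $\fg_E$ both with infinite order and with order two. In the other cases one module is a half-spin representation of the orthogonal algebra of the other. A reflection does not preserve its isomorphism class, whereas every element of $\Gamma$ does.

Hence $E'$ is $E\otimes\chi$ or $E^\vee\otimes\chi$ for a character $\chi$ of $\Gamma$, which is unramified at the finite points with $\lambda^m\neq\epsilon$. If $\dim E\geq3$, then no other scalar multiple of a pseudoreflection is a pseudoreflection, so $\chi=1$. If $\dim E=2$ we can write $E'=E\otimes\chi$, and at each singular point $\chi$ agrees with $1$ or with $(\det E)^{-1}$. Now $\chi$ is the only subsheaf of rank one in $\Hom(E,E')$. So it is invariant under $\lambda\mapsto\zeta\lambda$ for $\zeta\in\mu_m$, and the same alternative holds at all singular points. Thus $E'$ is $E$ or $E\otimes(\det E)^{-1}\cong E^\vee$.
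\end{proof}

Choose a maximal compact subgroup of the arithmetic monodromy group of $\cN$, and let $\Gamma_c$ be its intersection with $\Gamma$. For $\lambda\in B(\F_q)$ the semisimple part of $\Frob_\lambda$ is conjugate to an element $\theta_\lambda$ of this compact group. The quotient of the arithmetic monodromy group by $\Gamma$ is commutative and reductive, so all $\theta_\lambda$ lie in one coset $\Theta$ of $\Gamma_c$.

Fix a maximal torus of $\Gamma_c^0$ and a Weyl chamber. In each connected component of $\Theta$ choose an element $\phi$ that normalises both, and let $\sT$ be the identity component of the group of $\phi$-fixed points in the torus. Every element of the component is $\Gamma_c^0$-conjugate to some $\phi t$ with $t\in\sT$ \cite[Section IV.4]{BtD}. The eigenvalues of $\phi t$ on $\cN$ have the form $u_i\nu_i(t)$, with constants $u_i$ and characters $\nu_i$ of $\sT$.

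Let $\Omega$ be the set of all $u_i$ with $\nu_i=1$, taken over all components. We add to $\cN$ a geometrically constant sheaf with eigenvalues $\Omega$. This changes neither $\Gamma$ nor $\Omega$, and now every element of $\Omega$ arises on every component.

\begin{Definition}\label{defGen}
We call $\lambda$ \emph{general} if, with $\theta_\lambda$ conjugate to $\phi t$, we have $u_i\nu_i(t)\ne u_j\nu_j(t)$ whenever $\nu_i\neq\nu_j$.
\end{Definition}

For general $\lambda$, the eigenvalue $u_i\nu_i(t)$ lies in $\Omega$ if and only if $\nu_i=1$. In the theorems, ``general'' means general for every weight, and $\Omega$ is the union over all weights with the twists undone. The bounds on $\#\Omega$ and on the number of other parameters are proved in Proposition \ref{prpCount}. In the next lemma, weights are those of the maximal torus.

\begin{Lemma}\label{lemOrbit}
Let $\mu$ be a weight of $\cN$ that is nontrivial on $\sT$. Every weight of $\cN$ with the same restriction to $\sT$ lies in the $\phi$-orbit of $\mu$. Up to isomorphism, $\mu$ occurs in only one irreducible $\fg$-submodule $E$ of $\cN$, and it has multiplicity one there. A power of $\phi$ fixes $\mu$ if and only if it preserves the isomorphism class of the $\fg$-module $E$.
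\end{Lemma}

\begin{proof}
Each nonzero weight is supported on one ideal $\fg_E$. By Lemma \ref{lemMon}, distinct ideals of this form meet trivially, and the modules belonging to one ideal are $E$, or $E$ and $E^\vee$, or the $\mathfrak{sl}_2$-modules of dimensions $2$ and $3$. This gives the second claim.

Two weights have the same restriction to $\sT$ if and only if they have the same average under $\phi$. Since $\phi$ permutes the ideals, we may assume that both are supported on $\fg_E$. They then have the same nonzero average under the first power $\phi_1$ of $\phi$ that stabilises $\fg_E$. This power acts by a diagram automorphism that preserves the weights of $\cN$. If it is trivial we are done. Otherwise, in standard coordinates, there are two cases.

If $\fg_E=\mathfrak{sl}_r$ with $r\geq3$, then $\phi_1(e_i)=-e_{r+1-i}$. Two of the weights $\pm e_i$ with the same nonzero average lie in one orbit, and exactly the even powers of $\phi_1$ preserve $E$. If $\fg_E=\mathfrak{so}_{2r}$, then $\phi_1$ changes the sign of $e_r$. The weights $\pm e_r$ have average zero and the others are fixed. Both remaining claims follow in each case.
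\end{proof}

\begin{Theorem}\label{thmGeneral}
Let $(A,\ba)$ and $(A',\ba')$ be arbitrary Delsarte deformation data and suppose that $p\nmid D$. Let $\cV$ and $\cV'$ be irreducible summands of any of the sheaves $\cM_S(-j)$, $\cM'_S(-j)$, and let $\lambda$ be general.
\begin{enumerate}
\item If $\cV$ has infinite geometric monodromy, then $\Frob_\lambda$ has an eigenvalue outside $\Omega$ on $\cV$. If $\cV$ is geometrically isomorphic to some $\cE(\Psi,\epsilon)$ with $\Psi(0)=-1$, then no eigenvalue lies in $\Omega$.
\item If $\Frob_\lambda$ has a common eigenvalue outside $\Omega$ on $\cV$ and $\cV'$, then either $\cV\cong\cV'$, or $\cV$ and $\cV'$ have geometric constituents $E$ and $E^\vee\not\cong E$ of rank two. If $\F_q$ is split, then in the latter case $\cV'\cong\cV\otimes\mathcal L$ for a sheaf $\mathcal L$ of rank one on which $\Frob_\lambda$ acts trivially.
\end{enumerate}
\end{Theorem}

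\begin{proof}
A nonzero dominant weight has nonzero average under $\phi$, which gives the first statement. If $\Psi(0)=-1$, then the pseudoreflections are unipotent. So $\cV$ is large, of type $\mathfrak{sl}$ or $\mathfrak{sp}$. Its weights are nonzero, and they are fixed by $\phi$ because $\phi$ preserves $\cV$. Hence they are nontrivial on $\sT$. This proves part 1.

In part 2, all geometric constituents of $\cV$ and $\cV'$ are large. By Definition \ref{defGen} and Lemma \ref{lemOrbit} there is a weight $\mu$, nontrivial on $\sT$ and with orbit of length $f$, such that $\phi$ has a common eigenvalue on $\bigoplus_{j<f}\cV_{\phi^j\mu}$ and $\bigoplus_{j<f}\cV'_{\phi^j\mu}$. So there is a nonzero map $\cV_\mu\to\cV'_\mu$ of weight spaces that commutes with $\phi^f$. Let $E$ be as in Lemma \ref{lemOrbit}. Since $\mu$ has multiplicity one in $E$, this map extends uniquely to a $\fg$-linear map $\eta_0$ of the $E$-isotypic components, which again commutes with $\phi^f$. Extend it by zero, and put $\eta=\sum_{j<f}\phi^j\eta_0\phi^{-j}$. The terms live on distinct isotypic components. Hence $\eta\colon\cV\to\cV'$ is nonzero, and it commutes with $\Gamma^0$ and $\phi$.

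By Lemma \ref{lemMon}, two large modules that are isomorphic over $\fg$ are isomorphic over $\Gamma$, unless they are a dual pair of rank two. Outside that case $\eta$ is $\Gamma$-linear by Schur's lemma. Since $\Gamma$ and $\phi$ generate a dense subgroup of the arithmetic monodromy group, $\eta$ is then an isomorphism of sheaves. If $\F_q$ is split, then $\cV$ and $\cV'$ are irreducible over $\fg$, and we take $\mathcal L=\Hom_\fg(\cV,\cV')$. This line is spanned by $\eta$, which is fixed by $\theta_\lambda$.
\end{proof}

\begin{Remark}
Over a split field this determines the greatest common factor up to $\Omega$ for all data. Lemma \ref{lemZeta} and Proposition \ref{prpDec} factor both zeta functions, and by Theorem \ref{thmGeneral} two of the factors are either equal or without a common root outside $\Omega$. Equality is decided by comparing $\Psi$, $\epsilon$ and $q^j\jac(\bk)$, and for dual pairs of rank two by the value of $\mathcal L$ at $\lambda$. This last coincidence is Euler's transformation of ${}_2F_1$.
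\end{Remark}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Lemma \ref{lemZeta} gives $C$ and $C'$. Their zeros and poles come from geometrically constant sheaves, so the corresponding eigenvalues lie in $\Omega$.

Group the geometric constituents into classes under duality and Frobenius conjugation, and decompose $\cM=\bigoplus\cM^\kappa$ and $\cM'=\bigoplus\cM'^\kappa$ accordingly. By Theorem \ref{thmGeneral}, the number of common roots outside $\Omega$ is at most $\sum_\kappa\min(\operatorname{rk}\cM^\kappa,\operatorname{rk}\cM'^\kappa)$. Both sheaves are defined over $\F_q$ and geometrically self-dual, so their multiplicities are constant on each class. The sum is therefore the rank of the largest common summand over $\overline\F_q$. This is $\rho$ by Proposition \ref{prpCommon}, which proves part 1.

If $\F_q$ is split, take $R_\lambda$ from Proposition \ref{prpCommon}. The complements of $\cR$ in $\cM$ and $\cM'$ are geometrically self-dual and have no geometric constituent in common. By Theorem \ref{thmGeneral} their common eigenvalues lie in $\Omega$, which proves part 2.

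If $n$ is even, then $\Psi_\bk(0)=(-1)^{n+1}e^{2\pi\mathrm i\sum k_i}=-1$ for every $\bk$. So over a split field no root of $P_\lambda$ or $P'_\lambda$ lies in $\Omega$, and part 3 follows from part 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corConverse}]
A zero of multiplicity $n+1$ of any $\Phi_\bk$ is a common zero of its $n+1$ binomial factors. There is at most one, since the $c_i$ are coprime. The polynomial $\Phi:=\Phi_{\bc/c}$ has such a zero, namely $e^{2\pi\mathrm i/c}$. So $\Psi_{\bc/c}=\Phi$, and by Proposition \ref{prpDec} the sheaf $\cM^{G_{\max}}$ is geometrically $\cE(\Phi,\Delta)$. Its monodromy at $\infty$ has a Jordan block of size $n\geq2$, so its monodromy group is infinite.

By Theorem \ref{thmGeneral} and the self-duality of $\cM'$, the hypothesis forces $\cE(\Phi,\Delta)$ to be a geometric constituent of $\cM'$. Hence $\Phi'_{\bk'}(z)=\Phi(z^l)$ for some $\bk'\in K'$ and some $l$. The right-hand side has $l$ zeros of multiplicity $n+1$, so $l=1$. Scaling this zero to $1$ gives $\prod(z^{c_i'}-1)=\prod(z^{c_i}-1)$. The largest exponent on either side is the largest order of a zero. Cancelling the corresponding factors one at a time proves the claim.
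\end{proof}

\section{Case of smooth hypersurfaces in projective space}\label{secEx}

For a permutation $\sigma$ of $\{0,\dots,n\}$ consider the Calabi--Yau pencil
\[ \sum_{i=0}^nx_i^nx_{\sigma(i)}+\lambda x_0\cdots x_n=0. \]
Here $\bc=(1,\dots,1)$, and $K$ is given by $k_i=-nk_{\sigma(i)}$ and $\sum k_i=0$. An $(n+1)$-torsion vector with sum zero lies in $K$ if and only if it is constant on the cycles of $\sigma$. The polynomial $\Phi_\bk$ records the multiset of entries of $\bk$. For two such pencils, $\rho$ is the sum of $\min(N,N')$ over all multisets.

\begin{Example}\label{exQuartic}
For $n=3$ the five cycle types give the five quartic pencils of \cite{DKSSVW}. For a $3$-cycle $K$ is killed by $28$, for a $4$-cycle by $20$, and in the other cases by $8$. An element of order $8$ has two entries of order $8$ for a transposition, and four for a double transposition. So a multiset that occurs for two different types is $4$-torsion.

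The three constant multisets occur once for each type. The multiset $\frac14\{1,1,3,3\}$ occurs $6$, $2$ and $2$ times for the identity, a transposition and a double transposition. The multiset $\frac14\{1,2,2,3\}$ occurs $12$, $2$ and $0$ times. Neither occurs for the other two types. Hence $\rho=7$ for the first two pencils, $\rho=5$ for either of them and the third, and $\rho=3$ for all other pairs. These are the degrees found in \cite[Section 3]{Klo}.

By \cite[Section 5]{DKSSVW}, all roots of $P_\lambda/P_\lambda^{G_{\max}}$ are $q$ times a root of unity. Their orders are bounded, so after a Tate twist the corresponding sheaves have finite monodromy. For the identity and a $3$-cycle both polynomials $P_\lambda$, $P_\lambda'$ have degree $21$. By Chebotarev's theorem they coincide for a positive proportion of $\lambda$ over suitable split fields, although $\rho=3$. So part 3 of Theorem \ref{thmMain} does not extend to odd $n$.
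\end{Example}

\begin{Example}\label{exSeptic}
Take $n=6$, a $3$-cycle $\sigma$ and a double transposition $\sigma'$. Then $K$ is killed by $217$ and $K'$ by $35$. So a common multiset consists of seven elements of $\F_7^*$ with sum zero, and it contains both a triple and two disjoint pairs of equal elements. Sorted by their multiplicities, the possibilities are as follows.
\[
\begin{array}{|c|ccccccc|}
\hline
\text{multiplicities}&7&511&421&4111&331&322&3211\\
\hline
\text{number of multisets}&6&12&24&6&12&12&18\\
N&1&12&12&24&8&6&12\\
N'&1&6&9&6&12&14&12\\
\hline
\end{array}
\]
Hence $\rho=6+72+216+36+96+72+216=714$. The group $K$ has $30\cdot186+186\cdot185=39990$ elements without zero entry. This is the fifth Betti number of a smooth septic fivefold, so $C=1$. Over a split field and for general $\lambda$, the greatest common factor of $Z^*(X_\lambda)$ and $Z^*(X'_\lambda)$ therefore has degree exactly $714$.

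The degree of the factor of Theorem \ref{thmKlo} counts the vectors in $(\F_7^*)^7$ with sum zero that are constant on the orbits of $\langle\sigma,\sigma'\rangle$. However the variables are numbered, there are three or four orbits, and this degree is $30$ or $186$.
\end{Example}

\begin{Example}\label{exNoCover}
Deform the Fermat hypersurface of degree $34$ in $\PP^6$ by $\ba=2\bc$ and by $\ba'=2\bc'$, where
\[ \bc=(6,2,2,2,2,2,1),\qquad\bc'=(4,4,3,3,1,1,1). \]
There is no common cover, in any ordering of the variables. But $c=c'=17$ and $\prod c_i^{c_i}=\prod (c_i')^{c_i'}=2^{16}3^6$, so $s=17$. With $\xi=e^{2\pi\mathrm i/34}$, the characters $\bk=\frac1{34}(2,1,18,1,18,2,26)$ and $\bk'=\frac1{34}(2,2,1,18,1,18,26)$ give
\[ \Phi_\bk=\Phi'_{\bk'}=(z^6-\xi^2)(z^4-\xi^2)^2(z^2-\xi^2)(z-\xi^{26}). \]
Hence $\rho>0$, and over split fields the two zeta functions share a factor that varies with $\lambda$.
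\end{Example}

\appendix
\section{Counting general parameters}\label{appCount}

We keep the notation of Section \ref{secGcd}. The argument is a quantitative form of Deligne's equidistribution theorem \cite[Section 3.5]{Del}.

\begin{Proposition}\label{prpCount}
We have $\#\Omega=O(1)$, and all but $O(q^{1-\delta})$ elements of $\F_q$ are general. Here $\delta>0$ and the constants depend only on the two sets of deformation data.
\end{Proposition}

\begin{proof}
By Levelt's theorem \cite[Theorem 3.5]{BH}, the geometric monodromy group of $\cH_\Psi$ is the closure of a group generated by two companion matrices with eigenvalues in $\mu_D$. This leaves finitely many possibilities, independently of $p$. The image $\Gamma_E$ of $\Gamma$ on a nontrivial constituent $E$ has finite index in such a group, so it has $O(1)$ components. The elements of $\Gamma$ that map into every $\Gamma_E^0$ thus form a subgroup of bounded index. They act on $\fg$ by inner automorphisms. So this subgroup is generated by $\Gamma^0$ and by elements that are central in each of the semisimple groups $\Gamma_E^0$. Hence $\Gamma$ has $O(1)$ components. This bounds $\#\Omega$ and the rank $r$ of $\cN$.

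Let $M\geq1$ be an integer. For $\theta\in\Theta$ conjugate to $\phi t$ put
\[ v(\theta):=\sum_{i,j\colon\nu_i\neq\nu_j}\left|\frac1M\sum_{a=0}^{M-1}\left(\frac{u_i\nu_i(t)}{u_j\nu_j(t)}\right)^a\right|^2=\frac1{M^2}\sum_{a,b=0}^{M-1}\big|\tr\theta^{a-b}\big|^2-v_0(\theta), \]
where $v_0$ is the corresponding sum over the pairs with $\nu_i=\nu_j$. The function $v_0$ is a class function, constant on each component and at most $r^2$. We have $v\geq0$, and $v(\theta_\lambda)\geq1$ if $\lambda$ is not general.

The map $(\gamma,t)\mapsto\gamma\phi t\gamma^{-1}$ from $\Gamma_c^0/\sT\times\sT$ to the component of $\phi$ is surjective. For the normalised invariant measures its Jacobian is the absolute value of the determinant of $\operatorname{Ad}(\phi t)^{-1}-1$ on $\operatorname{Lie}\Gamma_c/\operatorname{Lie}\sT$, which is at most $2^{r^2}$. Each term of $v$ has mean $1/M$ over $\sT$. So the mean of $v$ over $\Theta$ is $O(1/M)$.

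Let $W$ be a representation of the arithmetic monodromy group. On $W^\Gamma$ the trace is constant along $\Theta$. On the complement it has mean zero over $\Theta$. This complement defines a tame sheaf of weight $0$ with $H^2_c=0$ and $\dim H^1_c\leq|\chi(B)|\dim W$. By \cite[3.3.1]{Del}, the mean of $\tr(\theta_\lambda\mid W)$ over $B(\F_q)$ therefore differs from the mean over $\Theta$ by $O(q^{-1/2}\dim W)$.

Newton's identity
\[ \tr\theta^a=\sum_{j=1}^{\min(a,r)}(-1)^{j-1}j\tr\big(\theta\mid\Lambda^j\cN\otimes\operatorname{Sym}^{a-j}\cN\big),\qquad a\geq1, \]
shows that the resulting error for $v+v_0$ is $O(M^{2r}q^{-1/2})$. By the orthogonality relations on the set $\Theta/\Gamma_c^0$, which has bounded size, $v_0$ is a combination of $O(1)$ characters of bounded degree with bounded coefficients. Its error is thus $O(q^{-1/2})$. So the proportion of parameters that are not general is $O(M^{-1}+M^{2r}q^{-1/2})$. Take $M=\lceil q^{1/(4r+2)}\rceil$.
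\end{proof}

\end{document}
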